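# Destruction of carrier induced ferromagnetism by composition fluctuations: rigorous bounds for the disordered RKKY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the magnetization of randomly placed spins with RKKY interaction without introducing a molecular field. The bounds hold for Ising spins of any magnitude and for classical vector spins, down to zero temperature. Three results are proved. (i) For the full undamped interaction, the field dependence of the free energy converges to that of a spin glass with independent random phases as the ratio $x=n_e/n_i$ of carrier and ion concentrations grows. The spontaneous magnetization is at most $C(\ln\ln x/\ln x)^{1/12}$, uniformly in temperature. (ii) If the interaction is cut off at any finite distance and the couplings carry an arbitrarily weak Gaussian noise, ferromagnetic order is strictly absent above a finite value of $x$. (iii) For independent Gaussian mesoscopic fluctuations of the couplings with mean free path $\ell$, it is strictly absent for $x>0.115\,(k_F\ell)^3$.

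---

Ferromagnetic (FM) order in diluted magnetic semiconductors (DMS) is commonly attributed to exchange mediated by carriers [1]. In the mean field approximation (MFA), the Curie temperature grows with the carrier concentration $n_e$, and the ground state is saturated at every $n_e$. This description ignores the oscillations of the RKKY interaction, which produce competing bonds once $1/k_F$ is shorter than the distance between the magnetic ions.

Semenov and Stephanovich [2] treated this competition for Ising spins with a self-consistent distribution of molecular fields. They found that FM order disappears at $n_e/n_i\approx0.08$ or $0.12$, depending on the approximation used for that distribution. Monte Carlo calculations for classical Heisenberg spins later gave a threshold near $0.1$ [3], and a local random phase approximation also predicts suppression [4]. For $n_e\gg n_i$ it is customary to replace the oscillations by independent random signs [5]. The rigorous results on long-range spin glasses [6] and the gauge arguments against ferromagnetism [7] assume such independence from the start.

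To our knowledge, neither this replacement nor the loss of magnetization has been proved for the RKKY model itself. There are two obstacles. The $3N$ coordinates of $N$ ions fix all $N(N-1)/2$ couplings, so these are far from independent. Also, the interaction is not absolutely summable.

Here we overcome both obstacles. The main idea is that moving one ion inside a small cell randomizes the phases of all its important bonds at once. We first derive three general estimates and then apply them to the RKKY interaction. The results are Eqs. (12), (17), (18), (21) and (24).

The ions form a Poisson process in a cube $\Lambda$. Lengths are measured in units of $n_i^{-1/3}$, so $|\Lambda|$ is the mean number of ions. The Hamiltonian is

$$
H=-\sum_{i<j}J_{ij}\,s_i\cdot s_j .\tag{1}
$$

Here $s_i$ is either an Ising spin $S_z/S$, with arbitrary $S$, or a classical unit vector with two or three components. We write $\mathbb E$ for the disorder average and $\langle\cdot\rangle_V$ for the thermal average with Hamiltonian $H-V$. The symbol $\|\cdot\|$ denotes the maximum modulus over spin configurations. Constants $C$ do not depend on $T$, $\Lambda$ or $k_F$. All cubes used to subdivide $\Lambda$, and $\Lambda$ itself, have sides that are powers of two.

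Define

$$
\Phi(H)=T\ln{\rm Tr}\,e^{-H/T},\qquad \Delta(V)=\Phi(H-V)-\Phi(H).
$$

Monotonicity and convexity of $\Phi$ give

$$
|\Phi(H)-\Phi(H')|\le\|H-H'\|,\qquad \langle V\rangle_0\le\Delta(V)\le\langle V\rangle_V .\tag{2}
$$

We work at $T>0$. Bounds that are uniform in $T$ extend to $T=0$ by taking the limit in finite volume. With $M=\sum_i s_i$, the spontaneous magnetization and the zero-field order parameter are

$$
m=\lim_{h\downarrow0}\limsup_{\Lambda}\frac{\mathbb E\Delta(hM_z)}{h|\Lambda|},\qquad
m_0^2=\limsup_\Lambda\frac{\mathbb E\langle M^2\rangle_0}{|\Lambda|^2}.\tag{3}
$$

The first general estimate replaces the magnetic field by a small change of the couplings. Divide $\Lambda$ into cubic blocks $B$ of volume $b\ge1$ and total spin $M_B$, and put $Q=\sum_BM_B^2$. For every $\lambda>0$,

$$
m^2,\ m_0^2\le q\equiv\limsup_\Lambda\frac{\mathbb E\Delta(\lambda Q)}{\lambda b|\Lambda|}.\tag{4}
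$$

Indeed, $hM_z\le\lambda Q+h^2|\Lambda|/(4\lambda b)$, and $\Delta(hM_z)/h$ is nondecreasing in $h$. Thus $m\le\lambda bq/h+h/(4\lambda b)$ for all $h>0$, and minimization gives $m\le\sqrt q$. The bound on $m_0$ follows from $M^2\le|\Lambda|Q/b$ and (2). Passing from $H$ to $H-\lambda Q$ adds $2\lambda$ to each coupling inside a block. It also adds single-spin terms that are even in $s_i$.

The second estimate is a form of the gauge argument [7,8]. Suppose the couplings are generated together with a partition of the ions into clusters $A$. Suppose also that, given the partition and the block of each ion, their distribution is invariant under reversal of all couplings leaving any one cluster. Put $\chi=|\Lambda|^{-1}\mathbb E\sum_A|A|^2$. Then

$$
\mathbb E\langle M^2\rangle_0,\ \mathbb E\langle Q\rangle_0\le\chi|\Lambda|,\qquad
\mathbb E\Delta(hM_z)\le\frac{\chi h^2}{2T}|\Lambda| .\tag{5}
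$$

Reversing the spins of one cluster shows that averaged correlations between different clusters vanish, which gives the first two bounds. The same transformation allows us to replace $M_z$ by $\sum_A\tau_AM_{A,z}$, with independent uniform signs $\tau_A$. The last bound then follows from $\Delta(V)=T\ln\langle e^{V/T}\rangle_0$, Jensen's inequality for the average over $\tau$, and $\cosh u\le e^{u^2/2}$.

To estimate $\chi$ we use the Mecke formula [9]. It states that an averaged sum over Poisson points equals the integral over the position of one point added to the process. Let the clusters be formed by bonds that are opened independently with probability $t(x,y)$, where $\int t(x,y)\,d^3y\le\kappa<1$. The mean number of open self-avoiding paths with $n$ bonds is at most $|\Lambda|\kappa^n$, so

$$
\chi\le(1-\kappa)^{-1}.\tag{6}
$$

The third estimate controls interactions that are not summable. For an even, square integrable kernel $K$ with Fourier transform $\hat K$,

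$$
\mathbb E\Big\|\sum_{i<j}K(x_i-x_j)\,s_i\cdot s_j\Big\|\le C|\Lambda|\big(\|K\|_2+\|\hat K\|_\infty\big).\tag{7}
$$

If each term is multiplied by $\cos\theta_{ij}$, with independent uniform phases, the bound holds without $\|\hat K\|_\infty$.

The proof adapts the treatment of random submatrices in Ref. [10]. It suffices to consider one spin component, $\sigma_i\in[-1,1]$. Split the ions at random into two independent Poisson processes $\{x_i\}$ and $\{y_j\}$ of density $1/2$. Each pair is separated with probability $1/2$, so it is enough to bound

$$
\mathbb E\sup_\sigma\sum_i|u_i(\sigma)|,\qquad u_i(\sigma)=\sum_jK(x_i-y_j)\sigma_j .
$$

For independent random functions $u_i$, the symmetrization and contraction inequalities [11] give

$$
\mathbb E\sup_\sigma\sum_i|u_i|\le\sup_\sigma\mathbb E\sum_i|u_i|+4\,\mathbb E\sup_\sigma\Big|\sum_i\tau_iu_i\Big| .\tag{8}
$$

This also holds for Poisson sums, because the difference of two independent copies is distributed as a sum over their union with independent signs.

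Apply (8) at fixed $\{y_j\}$. Its last term is $4\,\mathbb E\sum_j|\sum_i\tau_iK(x_i-y_j)|$, whose average is at most $C|\Lambda|\|K\|_2$. By duality its first term equals

$$
\tfrac12\sup_f\sum_j|(K*f)(y_j)|,
$$

where $f$ is supported in $\Lambda$ and $|f|\le1$. Apply (8) again, now to the points $y_j$ with the supremum over $f$. The two resulting terms are bounded by

$$
\sup_f\int_\Lambda|K*f|\le|\Lambda|\|\hat K\|_\infty,\qquad
4\,\mathbb E\int_\Lambda\Big|\sum_j\tau_jK(x-y_j)\Big|d^3x\le C|\Lambda|\|K\|_2 .
$$

This proves (7). With random phases, apply (8) once, at fixed positions. Its first term is then at most $\sum_i[\sum_jK(x_i-y_j)^2]^{1/2}$, whose average is at most $C|\Lambda|\|K\|_2$. The last term is bounded as before.

We now turn to the RKKY interaction. For one spin-degenerate band, and in a suitable energy unit, $J_{ij}=J(r_{ij})$ with

$$
J(r)=\frac{\sin kr-kr\cos kr}{kr^4},\qquad k^3=\frac{(2k_F)^3}{n_i}=24\pi^2\frac{n_e}{n_i}.\tag{9}
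$$

Since $\int J\,d^3r=4\pi$, the MFA gives a Curie temperature independent of $k$ in these units, and $m=1$ at $T=0$. We compare (9) with the spin glass

$$
J^{\rm g}_{ij}=-r_{ij}^{-3}\cos\theta_{ij},\tag{10}
$$

whose phases are independent and uniform. Put

$$
\epsilon=(\ln\ln k/\ln k)^{1/2}.\tag{11}
$$

We shall prove that for sufficiently large $k$ and all $T$,

$$
\big|\mathbb E\Delta(V)-\mathbb E\Delta^{\rm g}(V)\big|\le C\epsilon|\Lambda| ,\tag{12}
$$

both for $V=hM_z$ with $|h|\le1$ and for $V=\lambda Q$ with $\lambda b\le1$.

Choose $R^3=\ln k/(36\ln\ln k)$, so that $R^{-3/2}=6\epsilon$, and put $\eta=R^{-2}$. Divide space into cells of side $a$, with $k^{-3/4}/2<a\le k^{-3/4}$. Each block is a union of cells. Let $d_{ij}$ be the distance between the centers of the cells of two ions, so that $|d_{ij}-r_{ij}|<2a$. Call a bond *close* if $d\le1/R$, *middle* if $1/R<d\le R$, and *far* otherwise. The proof has three steps. The *cost* of a step is the change it makes in $\mathbb E\Delta(V)/|\Lambda|$.

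In the first step we keep the close bonds of both models and delete the far ones. We replace a middle RKKY coupling by

$$
-d^{-3}\cos(kr+\xi),\tag{13}
$$

with $\xi$ uniform in $[-\eta,\eta]$ and independent for each bond. We replace a middle glass coupling by $-d^{-3}\cos\theta$.

To find the cost, let $K$ be the part of $J$ with $r>R$. Since $|J|\le2/r^3$, we have $\|K\|_2\le CR^{-3/2}$. Its Fourier transform is

$$
\hat K(p)=4\pi\int_R^\infty\Big(\frac{\sin kr}{kr^2}-\frac{\cos kr}{r}\Big)\frac{\sin pr}{pr}\,dr .
$$

For $p\ge k/2$ the integrand is bounded by $C/(kr^2)$. For $p<k/2$, write $\sin(pr)/(pr)$ as the average of $e^{ipru}$ over $|u|\le1$. The cosine term then contains only frequencies of modulus at least $k/2$, and we integrate it by parts. In both cases $|\hat K|\le C/(kR)$.

By (2) and (7), removing the pairs with $r>R$ therefore costs $CR^{-3/2}$ in either model. We bound the remaining changes by their absolute values. Pairs for which $r$ and $d$ lie on opposite sides of $R$ cost $Ca/R$. The other middle bonds cost

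$$
C\int_{1/(2R)}^R\Big(\frac{k^{-1}+a}{r^4}+\frac{\eta}{r^3}\Big)r^2dr\le C\Big(\frac Rk+aR+\eta\ln R\Big).
$$

The total is at most $C\epsilon$.

In the second step we replace the phases in (13) by independent uniform ones. This rests on the following equidistribution property. Let $x$ be uniform in one cell. Let $y_1,\dots,y_N$ be the Poisson points, inside or outside $\Lambda$, in the region $\mathcal D$ where $d\le R$. At fixed $y_j$, let $\Psi$ be the joint density of the phases $k|x-y_j|+\xi_j$ relative to the uniform distribution. Let $\zeta$ be the total variation distance between these two distributions. We claim that

$$
\mathbb E\zeta^2\le CR^{-6}.\tag{14}
$$

Let $W$ be the autocorrelation of the density of $\xi$ on the circle, normalized to have mean one. Then $0\le W\le\pi/\eta$. Given $N$, the points $y_j$ are independent and uniform in $\mathcal D$, so

$$
\mathbb E\Big[\int\Psi^2\,\Big|\,N\Big]={\rm avg}_{x,x'}\,\overline W^{\,N},\qquad
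\overline W={\rm avg}_{y\in\mathcal D}\,W\big(k|x-y|-k|x'-y|\big).\tag{15}
$$

Here $x$ and $x'$ range independently over the cell. Put $\rho=|x-x'|$ and enlarge $\mathcal D$ to the spheroid $|x-y|+|x'-y|\le2R+4a$. The volume increases by a factor of at most $1+Ca/R$.

In the coordinates $u,v=(|x-y|\pm|x'-y|)/\rho$, the volume element is proportional to $(u^2-v^2)\,du\,dv$. Hence $v$ has a unimodal probability density on $[-1,1]$. This density is less than one, because $\rho\ll R$, so its total variation is at most two. The primitive of $W-1$ is bounded by $2\pi$. Integration by parts gives

$$
\overline W\le(1+Ca/R)\Big(1+\frac{4\pi}{k\rho}\Big).\tag{16}
$$

For $\rho\ge k^{-7/8}$ this is at most $1+Ck^{-1/8}$. The remaining pairs $x,x'$ form a fraction of at most $Ck^{-3/8}$, and for them we use $\overline W\le\pi R^2\le\ln k$.

If $N\le2|\mathcal D|$, then $N\le9R^3$ and $(\ln k)^N\le k^{1/4}$. In this case (15) exceeds one by at most $CR^3k^{-1/8}$. The event $N>2|\mathcal D|$ has probability at most $e^{-|\mathcal D|/3}$. Since $\zeta\le1$ and $4\zeta^2\le\int\Psi^2-1$, we obtain (14).

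We now use Lindeberg's replacement method [12], with ions in place of bonds. Give each ion an independent uniform label in $[0,1]$. Treat the ions in the order of their labels, each time randomizing all middle phases of the current ion that have not been randomized already. By the Mecke formula, the total change of $\mathbb E\Phi$ is the change produced at one added ion, integrated over its position $x$ and its label.

Fix the other ions and average $x$ over a cell. If the added ion has no close partner, $\Phi(H)$ and $\Phi(H-V)$ depend on $x$ only through its middle phases. By (2), these phases can change either quantity by at most $2\Gamma$, where $\Gamma=\sum_{j\ {\rm middle}}d_j^{-3}$. The averaged change is therefore at most $2\Gamma\zeta$, since restricting to a subset of the phases cannot increase $\zeta$. If there is a close partner, we use the bound $2\Gamma$.

The latter event has probability at most $CR^{-3}$ and is independent of $\Gamma$. Moreover, $\mathbb E\Gamma\le C\ln R$ and $\mathbb E\Gamma^2\le CR^3$. By (14), the cost of the second step is at most

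$$
CR^{-3}\ln R+C(\mathbb E\Gamma^2\,\mathbb E\zeta^2)^{1/2}\le C\epsilon .
$$

The two models now differ only in their close bonds. In the third step, call an ion *crowded* if it has a close partner. Delete the middle bonds of the crowded ions and remove their spins from $V$. The first operation costs $CR^{-3}\ln R$. The second costs $CR^{-3}$, because $|h|\le1$ and $\lambda b\le1$. The crowded ions are now decoupled from all the others, so their couplings cancel in $\Delta(V)$. The two models then coincide, and (12) is proved.

For $V=hM_z$, Eq. (12) also holds for quantum Heisenberg spins. The coherent state representation [13] bounds the operator norm in (7) by $(1+1/S)^2$ times the classical maximum, and no other step requires the spins to commute.

We return to Ising and classical spins and bound the magnetization. In the glass (10), single ions are admissible clusters, so (5) holds with $\chi=1$. Together with (12), this gives $m\le h/(2T)+C\epsilon/h$ for $0<h\le1$. Taking $h=\sqrt{\epsilon T}$, we find for the RKKY model

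$$
m\le C\sqrt{\epsilon/T},\qquad 0<T\le1/\epsilon .\tag{17}
$$

To reach $T=0$ we use (4). In $H^{\rm g}-\lambda Q$, a coupling inside a block has the distribution $P$ of $2\lambda-r^{-3}\cos\theta$. Let $P^-$ be its reflection. Write $P$ as the symmetric measure $\min(P,P^-)$ plus a remainder, and call the bond open if it is drawn from the remainder. All other bonds are symmetric, so the open clusters are admissible in (5).

The opening probability is the total variation distance between $\cos\theta$ and $\cos\theta+z$, where $z=4\lambda r^3$. For $z<1/2$, comparison of the two densities bounds it by $2\,{\rm Prob}(\cos\theta>1-z)\le\sqrt{2z}$. For larger $z$ the bound $\sqrt{2z}$ is trivial. Inside a block $r^3\le3^{3/2}b$, so $\kappa\le7b\sqrt{\lambda b}$.

Choose $\lambda=1/(196b^3)$. Then (6) gives $\chi\le2$, and (2) and (5) give $\mathbb E\Delta^{\rm g}(\lambda Q)\le2\lambda|\Lambda|$. By (12), the RKKY model has $q\le2/b+C\epsilon b^2$. With $b$ of order $\epsilon^{-1/3}$, Eq. (4) yields

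$$
m,\ m_0\le C\Big(\frac{\ln\ln k}{\ln k}\Big)^{1/12}\qquad\text{for all }T\ge0 .\tag{18}
$$

This is result (i).

Next we show that the order vanishes exactly at finite $k$ after an arbitrarily weak regularization. Let

$$
J_{ij}=J(r_{ij})+w\,g_{ij}\quad(r_{ij}<R_0),\qquad J_{ij}=0\quad(r_{ij}\ge R_0),\tag{19}
$$

with independent standard Gaussian $g_{ij}$. The range $R_0$ may be arbitrarily large and $w>0$ arbitrarily small. Both are fixed in the units of (9), and constants may now depend on them. We shall construct admissible clusters with bounded $\chi$.

Keep the cells of side $a\sim k^{-3/4}$, and condition on the cell of every ion. Call two ions neighbors if $d_{ij}\le R_0+2a$. Call an ion *regular* if the following three conditions hold, counting also Poisson points outside $\Lambda$:

1. It has at most $N_0$ neighbors.
2. All of them satisfy $r_0\le d_j\le R_0-2a$.
3. The unit vectors $e_j$ from their cell centers to its own satisfy $|\sum_jn_je_j|\ge\gamma$ for all integer vectors with $0<\max|n_j|\le n_0$.

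Fix a small $\delta>0$. Choose $N_0$ and $r_0$ so that the first two conditions fail with probability at most $\delta/2$ for large $k$. The integer $n_0$ is fixed below. The true directions to the neighbors are independent and isotropic, so almost surely they satisfy no integer relation. Hence, for any $n_0$, we can choose $\gamma>0$ so that an ion is irregular with probability at most $\delta$ for large $k$.

Take a regular ion and any subset of its neighbors, placed at arbitrary points $y_j$ of their cells. After averaging its position $x$ over its cell, its couplings to them have the density

$$
\Psi_y={\rm avg}_x\prod_jG\big(J_j-J(|x-y_j|)\big),
$$

where $G$ is the Gaussian density of variance $w^2$. We compare this with

$$
\Psi_*=\prod_j\int_0^{2\pi}G\big(J_j+d_j^{-3}\cos\theta\big)\frac{d\theta}{2\pi},
$$

which is even in each $J_j$ and independent of $y$. The densities $\Psi_*$ form a tight family. We can therefore choose $\delta'>0$ so that $(\Psi_*-\delta')_+$ always has mass at least $1-\delta$.

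The functions $\prod_jG(J_j+d_j^{-3}\cos\theta_j)$ are bounded and Lipschitz in the phases, uniformly in $J_j$ and $d_j\ge r_0$. Their Fejér sums of some fixed degree $n_0$ approximate them within $\delta'/4$. Within the cell,

$$
k|x-y_j|={\rm const}_j+k\,e_j\cdot x+O(ka^2/r_0).
$$

By the third condition, each nonconstant harmonic of degree at most $n_0$ has cell average $O(1/(ka\gamma))+O(ka^2)$. Both terms tend to zero as $k\to\infty$. Also $J(|x-y_j|)+d_j^{-3}\cos k|x-y_j|\to0$ uniformly. Thus $|\Psi_y-\Psi_*|\le\delta'$ for large $k$, uniformly in $y$ and in the couplings. Rescaling $(\Psi_*-\delta')_+$, we obtain a function $\Psi_-$ such that

$$
0\le\Psi_-\le\Psi_y\ \text{ for all }y,\qquad\int\Psi_-=1-\delta .\tag{20}
$$

It is independent of $y$ and even in each coupling.

We use (20) to generate the couplings ion by ion. Toss for each ion an independent coin that fails with probability $\delta$. To *pin* an ion means to sample its position inside its cell. First pin all irregular ions. Then go through the ions in a fixed order, skipping those already pinned. Generate the couplings of the current ion to its neighbors that have not yet been removed, as follows:

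- If its coin succeeds, draw them from $\Psi_-/(1-\delta)$.
- If its coin fails, pin these neighbors and draw the couplings from $(\Psi_y-\Psi_-)/\delta$.

Then remove the current ion. At the end, draw the couplings between pinned ions from (19).

This procedure gives the correct joint distribution. At each stage, the positions of the remaining unpinned ions are uniform and independent of everything generated so far. The decomposition $\Psi_y=\Psi_-+(\Psi_y-\Psi_-)$ preserves this property, because its first part does not depend on $y$ and its second part has mass $\delta$ for every $y$.

Call a bond between neighbors open unless it was drawn at a success. The open bonds are determined by the cells and coins. Given these, the signs of the other bonds can be reversed individually without changing the distribution. The open clusters are therefore admissible in (5).

Call an ion a *defect* if it is irregular or its coin fails. Both ends of an open bond lie within $R_0+4a$ of a defect. Tile space with cubes of side $4R_0$, which need not be a power of two. An open path then produces a chain of touching cubes that contain defects. A cube contains a defect with probability $P_0\le2\delta(4R_0)^3$, and this event depends only on that cube and the 26 cubes touching it.

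Among $n$ distinct cubes, at least $n/27$ have disjoint neighborhoods. The probability that a self-avoiding chain of $n$ such cubes starts at a given cube is thus at most $26^nP_0^{n/27}$. For $\delta$ small enough, depending only on $R_0$, two cubes at distance $n$ are joined by an open path with probability at most $C2^{-n}$. The Cauchy–Schwarz inequality and the finite moments of the occupation numbers now give $\chi\le C$. By (5), there is a finite $k_c(R_0,w)$ such that for all $k>k_c$,

$$
\mathbb E\langle M^2\rangle_0\le C|\Lambda|\quad(T\ge0),\qquad m=0\quad(T>0).\tag{21}
$$

This is result (ii). In particular $m_0=0$ at every temperature. At $T=0$, isolated ions respond to an infinitesimal field, so $m_0$ is the appropriate order parameter for (19).

Finally, an explicit threshold can be obtained when the noise comes from scattering of the carriers. Scattering damps the mean RKKY coupling by $e^{-r/\ell}$, while its second moment keeps the undamped power law [14]. We model this by couplings that, given the positions, are independent and Gaussian, with mean $\bar J(r)$ and variance $w(r)^2>0$ for almost every $r$.

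We use the information-percolation theorem of Abbe and Boix-Adserà [15]. Let $\tau_i$ be independent uniform signs on a finite graph, and let $Y_{ij}=\tau_i\tau_jJ_{ij}$ with independent $J_{ij}$. The theorem states that

$$
\mathbb E\big(\mathbb E[\tau_i\tau_j|Y]\big)^2\le P_{ij}.
$$

Here $P_{ij}$ is the probability that $i$ and $j$ are connected when each bond $e=(u,v)$ is opened independently with probability $I_e=\mathbb E(\mathbb E[\tau_u\tau_v|Y_e])^2$.

The correlation function for the couplings $Y$ equals $\tau_i\tau_j$ times that for the couplings $J$, and its modulus is at most one. Therefore, at fixed positions and any temperature,

$$
|\mathbb E\langle s_i\cdot s_j\rangle|\le\sqrt{P_{ij}} .\tag{22}
$$

If $f_\pm$ are the densities of $\pm J_e$, the Cauchy–Schwarz inequality gives

$$
I_e=1-\int\frac{2f_+f_-}{f_++f_-}\le1-\Big(\int\sqrt{f_+f_-}\Big)^2=1-e^{-\bar J^2/w^2}.
$$

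Assume that

$$
\kappa=\int\big(1-e^{-\bar J^2/w^2}\big)d^3r<1 .\tag{23}
$$

For $H-\lambda Q$, define $\kappa_\lambda$ by replacing $|\bar J|$ with $|\bar J|+2\lambda$ at distances up to the block diameter. At fixed $b$, dominated convergence gives $\kappa_\lambda\to\kappa$ as $\lambda\to0$. The mean number of ordered pairs in a common block, including $i=j$, is $(b+1)|\Lambda|$. Equations (6) and (22) and the Cauchy–Schwarz inequality give

$$
\mathbb E\langle Q\rangle_{\lambda Q}\le|\Lambda|\sqrt{(b+1)/(1-\kappa_\lambda)} .
$$

Insert this into (2) and (4), and let first $\lambda\to0$ and then $b\to\infty$. We find $m=m_0=0$ at all temperatures.

Now take $\bar J=e^{-r/\ell}J(r)$ and $w^2=(1-e^{-2r/\ell})J(r)^2$, so that the second moment is exactly $J(r)^2$. Using $1-e^{-t}\le2t/(2+t)$ and restoring the units,

$$
\kappa\le n_i\int\frac{2e^{-2r/\ell}}{2-e^{-2r/\ell}}\,d^3r
=\pi n_i\ell^3\sum_{n\ge1}\frac{2^{1-n}}{n^3}<1.075\,\pi n_i\ell^3 .
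$$

Since $n_e=k_F^3/3\pi^2$, we obtain result (iii):

$$
m=m_0=0\ \text{ for all }T\ge0\qquad\text{if}\qquad n_e/n_i>0.115\,(k_F\ell)^3 .\tag{24}
$$

In conclusion, composition fluctuations alone drive the magnetization of the undamped RKKY model to zero as $n_e/n_i$ grows, uniformly in temperature. In the same limit, the random-phase spin glass gives the exact field dependence of the free energy. With a finite range and any nonzero bond noise, or with Gaussian mesoscopic fluctuations at any finite $k_F\ell$, FM order disappears completely above a finite ratio. None of these statements excludes spin glass order.

For the noiseless interaction (9), we have proved that the magnetization tends to zero, but not that it vanishes exactly at a finite ratio. The bounds (17) and (18) are asymptotic, and they do not locate the threshold near $0.1$ found in Refs. [2,3]. The number in (24) refers to independent Gaussian couplings, which idealize a real disordered DMS. For quantum Heisenberg spins we have proved only the reduction (12), because reversal of a single spin is then not a gauge symmetry.

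---

[1] H. Ohno, Science **281**, 951 (1998); T. Dietl, H. Ohno, F. Matsukura, J. Cibert and D. Ferrand, Science **287**, 1019 (2000).

[2] Yu. G. Semenov and V. A. Stephanovich, *Suppression of carrier induced ferromagnetism by composition and spin fluctuations in diluted magnetic semiconductors*, arXiv:cond-mat/0106406.

[3] D. J. Priour, Jr. and S. Das Sarma, Phys. Rev. Lett. **97**, 127201 (2006); arXiv:cond-mat/0606532.

[4] R. Bouzerar, G. Bouzerar and T. Ziman, Phys. Rev. B **73**, 024411 (2006); arXiv:cond-mat/0512540.

[5] A. J. Bray, M. A. Moore and A. P. Young, Phys. Rev. Lett. **56**, 2641 (1986); Th. M. Nieuwenhuizen and C. N. A. van Duin, arXiv:cond-mat/9804143.

[6] K. M. Khanin and Ya. G. Sinai, J. Stat. Phys. **20**, 573 (1979); J. Fröhlich and B. Zegarlinski, Commun. Math. Phys. **110**, 121 (1987).

[7] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); T. Horiguchi and T. Morita, J. Phys. A **14**, 2715 (1981); J. E. Avron, G. Roepstorff and L. S. Schulman, J. Stat. Phys. **26**, 25 (1981).

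[8] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[9] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[10] M. Rudelson and R. Vershynin, J. ACM **54**, 21 (2007).

[11] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Lemma 6.3 and Theorem 4.12.

[12] See S. Chatterjee, Ann. Probab. **34**, 2061 (2006).

[13] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[14] P. G. de Gennes, J. Phys. Radium **23**, 630 (1962); A. Yu. Zyuzin and B. Z. Spivak, JETP Lett. **43**, 234 (1986); A. Jagannathan, E. Abrahams and M. J. Stephen, Phys. Rev. B **37**, 436 (1988).

[15] E. Abbe and E. Boix-Adserà, *An information-percolation bound for spin synchronization on general graphs*, Ann. Appl. Probab. **30**, 1066 (2020); arXiv:1806.03227.
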